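\documentclass[a4paper,10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\XX}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\title{Sparse Lambert series and reciprocal Fibonacci sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta$ be an integer at least $2$ or, more generally, a Pisot number.
We prove that a Lambert series with bounded integer coefficients and infinite
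support $A$ takes a value outside $\Q(\beta)$ at $1/\beta$ whenever
$\sum_{a\in A}1/a<\infty$. Weights of polynomial growth and poles of any
fixed order are allowed if $\sum_{a\in A}(\log a)^2/\varphi(a)<\infty$, a
condition that is sharp up to a power of the logarithm. No positivity,
coprimality or gap hypothesis is needed. In particular, $\sum_k1/F_{n_k}$ is
irrational whenever $\sum_k1/n_k<\infty$; Erd\H{o}s and Graham asked for this
when $n_k$ grows geometrically. We also obtain the linear independence of all
the numbers $\sum_{n\in A}n^i(\beta^n-1)^{-k}$ and the irrationality of
$\sum_n\operatorname{rad}(n)2^{-n}$. The proof produces two words of divisors
that differ in one letter. Repeated words lock the carries onto polynomial
graphs, and a descent through dyadic scales lowers the denominators of these
graphs until that letter is detected.
\end{abstract}

\maketitle

\section{Introduction}

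We write $\N$ for the positive integers and $\varphi$ for Euler's function.
A Pisot number is a real algebraic integer $\beta>1$ whose other conjugates
lie in the open unit disc; the integers $b\ge2$ are included. For an infinite
set $A\subseteq\N$ and integer weights $c_a$, consider
\[
 \sum_{a\in A}\frac{c_a}{\beta^a-1}
 =\sum_{n\ge1}\Bigl(\sum_{a\in A,\ a\mid n}c_a\Bigr)\beta^{-n}.
\]
However thin $A$ may be, the expansion on the right is not in general sparse,
because each $a$ reappears at all of its multiples. The question is whether
thinness of $A$ still keeps the sum out of $\Q(\beta)$. We show that it does,
for arbitrary signs and polynomial weights, as soon as the $k$th element of
$A$ exceeds $k$ by a suitable power of $\log k$.

The classical approach is due to Chowla~\cite{Chowla} and
Erd\H{o}s~\cite{Erdos1948}. It prescribes the divisors of a block of
consecutive integers by the Chinese remainder theorem.
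Erd\H{o}s~\cite{Erdos1968} used it to show that $\sum_{a\in A}1/(b^a-1)$ is
irrational when the elements of $A$ are pairwise coprime and
$\sum1/a<\infty$. He also stated that coprimality can be dropped, and no
novelty is claimed here for that case. Duverney and Tachiya~\cite{DT} refined
the method to obtain linear independence results, and Tao and
Ter\"av\"ainen~\cite{TT} treated the set of primes by analytic means; see
also~\cite{KT}. In all these results the coefficient of $b^{-n}$ is
$n^{o(1)}$, so a short block suffices. A double pole, as in
$\sum_{a\in A}(b^a-1)^{-2}$, already produces coefficients of size $n$. A
carry then depends on a block of length comparable to $\log n$, in which the
divisors can no longer be prescribed freely.

The best known case with an irrational base concerns the Fibonacci numbers.
Erd\H{o}s and Graham~\cite{ErdosGraham} asked whether
\[
 \sum_{k\ge1}\frac1{F_{n_k}}
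\]
is irrational whenever $n_{k+1}/n_k\ge c>1$. This is Problem~267
of~\cite{Bloom}, where it is suggested that $n_k/k\to\infty$ might be enough.
Badea~\cite{Badea} proved irrationality for $c\ge2$, and Nguyen~\cite{Nguyen}
proved transcendence for $c>2$. Duverney, Suzuki and Tachiya~\cite{DST}
adapted the Chowla--Erd\H{o}s method to certain pairwise coprime sequences,
such as the squares of the primes. Results on the complete
sums~\cite{AndreJeannin,DNNS} rest on functional equations, which a general
subseries does not have.

Theorem~\ref{thm:main} requires no arithmetic structure and no gaps. For
Fibonacci sums it lowers the growth needed for irrationality from geometric
to $n_k\ge k(\log k)^{1+\varepsilon}$. For $n_k\ge k(\log k)^{3+\varepsilon}$
it treats all powers of the denominators and all polynomial weights at once.

Our starting point is Wang's solution~\cite{Wang} of Erd\H{o}s's problem on
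$\sum_{n\in S}n2^{-n}$; for sparse power series in Pisot bases, see
also~\cite{KST}. Wang observed that the carries at the occurrences of a long
word of support gaps lie on one polynomial graph. We take this locking idea
from his paper and apply it to words of divisors. For carries near $x$ it
gives a graph whose denominator may be a power of $x$, which is too large for
our purpose. However, a graph with denominator $q$ is determined by a word of
length $O(\log q)$. That shorter word recurs within a distance
$q^{\varepsilon}$, and this forces a smaller denominator. Iteration removes
the dependence on $x$.

The second ingredient replaces the prescription of a whole block. We prescribe
the divisors of a single integer $v$, and let $v$ range over an orbit of a
group of units. Invariance under the units makes the neighbours of $v$ behave
almost like random integers, with bounds that do not depend on the orbit.
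Changing the orbit at one prime then yields two words that agree everywhere
except at $v$. Their carries differ by a nonzero quantity that is too small
for its denominator.

The conjectural range $n_k/k\to\infty$ is not reached, since convergence of
$\sum1/n_k$ is what controls the neighbours of $v$. The method says nothing
about $\sum\varphi(n)2^{-n}$ and does not give transcendence. Section~2
constructs the two orbits and settles bounded weights. Section~3 carries out
the descent.

To state the result, put $K=\Q(\beta)$ and let $\OO$ be its ring of integers.
For $P\in K[X]$, let $\|P\|$ be the largest modulus of a conjugate of a
coefficient of $P$. The constant function $1$ counts as a primitive Dirichlet
character, of conductor $1$.

\begin{theorem}[Sparse Lambert series]\label{thm:main}
Let $\beta$ be a Pisot number, let $d\ge0$, and let $\XX$ be a finite set of
real primitive Dirichlet characters. For $a\in\N$ and $\chi\in\XX$, let
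$p_{a,\chi}\in\OO[X]$ have degree at most $d$. Suppose that
\[
 A=\{a\in\N:\ p_{a,\chi}\ne0\text{ for some }\chi\in\XX\}
\]
is infinite and that one of the following holds:
\begin{enumerate}
\item[(i)] $d=0$, the numbers $\|p_{a,\chi}\|$ are bounded, and
$\sum_{a\in A}1/a<\infty$;
\item[(ii)] $\|p_{a,\chi}\|\le Ca^C$ for some $C$, and
$\sum_{a\in A}(\log a)^2/\varphi(a)<\infty$.
\end{enumerate}
Then
\[
 \eta=\sum_{a\in A}\sum_{\chi\in\XX}\sum_{m\ge1}
 \chi(m)\,p_{a,\chi}(m)\,\beta^{-am}
\]
does not lie in $\Q(\beta)$.
\end{theorem}

If $A$ is finite, then $\eta\in K$, since each inner sum is a rational function
of $\beta$ over $K$. Below, $\chi_4$ is the primitive character modulo $4$.

\begin{corollary}[Fibonacci sums]\label{cor:fib}
Let $S\subseteq\N$ be infinite, with $\sum_{n\in S}1/n<\infty$. Then
$\sum_{n\in S}1/F_n$ is irrational. It lies in $\Q(\sqrt5)$ if and only if,
up to finitely many elements, $S$ is a finite union of chains
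$\{n,2n,4n,\ldots\}$.
\end{corollary}

\begin{proof}
Take $\beta=(1+\sqrt5)/2$ and $z=1/\beta$. Binet's formula gives
\[
 \frac1{\sqrt5\,F_n}=\frac{z^n}{1-(-1)^nz^{2n}}=
 \begin{cases}
 \sum_{m\ge1}\chi_4(m)z^{nm},&n\text{ odd},\\
 \sum_{m\ge1}z^{nm}-\sum_{m\ge1}z^{2nm},&n\text{ even}.
 \end{cases}
\]
Let $E$ be the set of even elements of $S$. Case~(i) applies with
$p_{a,\chi_4}=\one_{S\setminus E}(a)$ and
$p_{a,1}=\one_E(a)-\one_E(a/2)$. Hence the sum lies in $\Q(\sqrt5)$ exactly
when these coefficients vanish for all large $a$, which is the stated
condition on $S$. A chain starting at an even $n$ contributes
\[
 \frac{\sqrt5}{\beta^n-1}
 =\frac{\sqrt5}2\cdot\frac{\beta^n+1}{\beta^n-1}-\frac{\sqrt5}2.
\]
The first term on the right is fixed by conjugation, so it is rational. With
$t\ge1$ disjoint chains, the total lies in $\Q-t\sqrt5/2$ and is irrational.
\end{proof}

\begin{corollary}[Powers and weights]\label{cor:powers}
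Let $S\subseteq\N$ be infinite, with
$\sum_{n\in S}(\log n)^2/\varphi(n)<\infty$. For every Pisot number $\beta$,
the numbers
\[
 1,\qquad \sum_{n\in S}\frac{n^i}{(\beta^n-1)^k}\quad(i\ge0,\ k\ge1)
\]
are linearly independent over $\Q(\beta)$. If the elements of $S$ have
infinitely many distinct odd parts, then the numbers
\[
 1,\qquad \sum_{n\in S}\frac{n^i}{F_n^k}\quad(i\ge0,\ k\ge1)
\]
are linearly independent over $\Q(\sqrt5)$.
\end{corollary}

\begin{proof}
A relation in the first family says that
$\sum_{n\in S}\sum_kw_k(n)(\beta^n-1)^{-k}\in K$ for finitely many
$w_k\in K[X]$, not all zero. After a fixed denominator is cleared, this is the
series of Theorem~\ref{thm:main} with
\[
 p_{n,1}(X)=\sum_kw_k(n)\binom{X-1}{k-1}\qquad(n\in S).
\]
These polynomials are nonzero for all large $n\in S$, contrary to case~(ii).

For the second family, use the expansion
\[
 \Bigl(\frac{z^n}{1-(-1)^nz^{2n}}\Bigr)^k
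 =\sum_{m\ge1}\epsilon_{n,k}(m)\binom{(m+k)/2-1}{k-1}z^{nm}.
\]
Here $\epsilon_{n,k}(m)=(-1)^{n(m-k)/2}$ if $m\equiv k\pmod2$, and
$\epsilon_{n,k}(m)=0$ otherwise. Up to sign, this factor is one of
$\one_{2\mid m}$, $1-\one_{2\mid m}$, $\chi_4(m)$ and
$\one_{2\mid m}-2\cdot\one_{4\mid m}$. Thus $\sum_{n\in S}\sum_kw_k(n)F_n^{-k}$
also has the form required in case~(ii), and the index $n$ contributes only to
$a\in\{n,2n,4n\}$. It remains to see that $A$ is infinite. Let $k_0$ be least
with $w_{k_0}\ne0$, and let $n_0$ be the least element of $S$ with a given
large odd part. As a formal series in $z$, the contribution of all indices with
that odd part begins with a nonzero multiple of $z^{k_0n_0}$. So $A$ has an
element with the same odd part.
\end{proof}

\begin{corollary}[Multiplicative coefficients]\label{cor:mult}
Let $g:\N\to\Z$ be multiplicative and of polynomial growth, and suppose that
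$g(\pi)=\pi^d$ for all large primes $\pi$, where $d\ge0$ is a fixed integer.
If $\beta$ is a Pisot number and $g(n)/n^d$ is not periodic, then
$\sum_{n\ge1}g(n)\beta^{-n}\notin\Q(\beta)$. In particular, if
$\operatorname{rad}(n)$ is the product of the primes dividing $n$, then
$\sum_{n\ge1}\operatorname{rad}(n)b^{-n}$ is irrational for every integer
$b\ge2$.
\end{corollary}

\begin{proof}
Write $g(n)=\sum_{am=n}h(a)m^d$. The function $h$ is multiplicative,
integer-valued and of polynomial growth, and it vanishes at all large primes.
Each element of its support is therefore a bounded integer times a powerful
number, so there are $O(\sqrt x)$ of them up to $x$. The support is infinite,
since otherwise $g(n)/n^d=\sum_{a\mid n}h(a)a^{-d}$ would be periodic. Apply
case~(ii) with $p_{a,1}=h(a)X^d$.
\end{proof}

\paragraph{Example.}
The convergence condition in~(ii) holds if $A=\{a_1<a_2<\cdots\}$ satisfies
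$a_k\gg k(\log k)^{3+\varepsilon}$. It cannot be replaced by $a_k\gg k\log k$.
Indeed, put $a_k=\lceil k\log(k+1)\rceil$ and $t_k=1/(b^{a_k}-1)$. Starting
from $1$, subtract at step $k$ the largest integer multiple $c_kt_k$ that
leaves a positive remainder. That remainder is at most $t_k$. Hence
$\sum c_kt_k=1$, infinitely many $c_k$ are nonzero, and
$0\le c_{k+1}<t_k/t_{k+1}\ll a_k^{O(1)}$.

\medskip
From now on we assume the hypotheses of Theorem~\ref{thm:main} and suppose
that $\eta\in K$. A \emph{denominator} of $P\in K[X]$ is a positive integer
$q$ with $qP\in\OO[X]$. Taking the norm of a nonzero coefficient shows that
\begin{equation}\label{eq:liouville}
 \|P\|\ge1/q\qquad\text{if $P\ne0$ has denominator $q$.}
\end{equation}
Fix a denominator $Q$ of $\eta$, a common multiple $T$ of the conductors in
$\XX$, and $B\ge1$ with $\sum_\chi\|p_{a,\chi}\|\le Ba^B$. Put
\[
 G_n(X)=\sum_{a\mid n}\sum_{\chi\in\XX}\chi(n/a)\,p_{a,\chi}(X/a),
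 \qquad f(n)=G_n(n)\in\OO.
\]
Then $\eta=\sum_nf(n)\beta^{-n}$, and
\begin{equation}\label{eq:size}
 \|G_n\|\le Bz^{B+1}\qquad
 \text{if every divisor of $n$ in $A$ is at most $z$.}
\end{equation}
A \emph{term} is a pair $(a,\chi)$ with $p_{a,\chi}\ne0$. Its \emph{level} is
$a$ times the conductor of $\chi$. The contribution of a term to $G_n$ depends
only on $n$ modulo its level. Implied constants may depend on the series and
on $Q,T,B$, but on no parameter introduced later.

\section{Carries and unit orbits}

Define the carries
\[
 R_n=\sum_{j\ge1}f(n+j)\beta^{-j}.
\]
For an embedding $\sigma:K\to\mathbb C$ and $j\in\Z$, put
\[
 \kappa_\sigma(j)=
 \begin{cases}
 \beta^{-j}\,\one_{j\ge1},&\sigma=\mathrm{id},\\
 -\sigma(\beta)^{-j}\,\one_{j\le0},&\sigma\ne\mathrm{id}.
 \end{cases}
\]
Since $\beta$ is a Pisot number, we may fix $c>0$ such that
$|\kappa_\sigma(j)|\le e^{-4c|j|}$ for all $\sigma$ and $j$.

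\begin{lemma}[Carries and their conjugates]\label{lem:carries}
For every $n\ge1$ we have $QR_n\in\OO$, and for every $\sigma$,
\[
 \sigma(R_n)=\sum_{j>-n}\kappa_\sigma(j)\,\sigma\bigl(f(n+j)\bigr)
 +O(e^{-4cn}).
\]
Moreover, $\|f(n)\|\ll n^{B+d+1}$.
\end{lemma}

\begin{proof}
The identity $R_n=\beta^n\eta-\sum_{0\le i<n}f(n-i)\beta^i$ gives the first
assertion. Applying $\sigma\ne\mathrm{id}$ to it gives the second, which for
$\sigma=\mathrm{id}$ is the definition. The last bound follows
from~\eqref{eq:size}.
\end{proof}

Let $M$ be a multiple of $T$, and let $U$ be the group of units modulo $M$
that are congruent to $1$ modulo $T$. The \emph{orbit} of a residue $N$ modulo
$M$ is
\[
 \CC=\{v\in\N:\ v\equiv Nu\!\!\pmod M\text{ for some }u\in U\}.
\]
We write $\E_x$ for the average over $v\in\CC\cap(x,2x]$, and set
\[
 Z_{a,J}(v)=\#\{j:\ 0<|j|\le J,\ a\mid v+j\}.
\]
The first bound in the next lemma does not depend on the orbit. The second is
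used only to justify passing to the limit in sums over $a$.

\begin{lemma}[Divisors near an orbit]\label{lem:orbit}
For all $a,J\in\N$,
\begin{equation}\label{eq:orbitmean}
 \lim_{x\to\infty}\E_xZ_{a,J}\le\frac{2TJ}{\varphi(a)}.
\end{equation}
If $x\ge2M$ and $|j|\le x$, then
\begin{equation}\label{eq:dominate}
 \E_x\one_{a\mid v+j}\le\frac{6M}a.
\end{equation}
\end{lemma}

\begin{proof}
Modulo $\operatorname{lcm}(M,a)$, the set $\CC$ is stable under the units
congruent to $1$ modulo $T$, and these form a subgroup of index at most $T$.
Condition the limiting distribution of $v$ on the value $t=\gcd(v,a)$. By
invariance, each residue class modulo $a$ then has probability at most
$T/\varphi(a/t)\le Tt/\varphi(a)$. If $a\mid v+j$, then $t\mid j$, and there are
at most $2J/t$ such $j$ with $0<|j|\le J$. This proves~\eqref{eq:orbitmean}.

For~\eqref{eq:dominate}, note that $0<v+j\le3x$, and that
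$\CC\cap(x,2x]$ has at least $x/(2M)$ elements.
\end{proof}

Once an element $a_*\in A$ has been chosen, we call an integer \emph{clean} if
all of its divisors in $A$ divide $a_*$.

\begin{lemma}[Two orbits]\label{lem:pair}
There are arbitrarily large $a_*\in A$ with the following property. For every
integer $w\ge\max(a_*,T)$ there are residues $N,N'$ modulo $M=T(w!)^2$, with
orbits $\CC,\CC'$, such that:
\begin{enumerate}
\item $N\equiv N'$ modulo the level of every term $(a,\chi)$ with $a<a_*$.
\item The polynomial $G_v$ is the same for all clean $v\in\CC$, and likewise
on $\CC'$. For clean $v\in\CC$ and $v'\in\CC'$,
\[
 D=G_v-G_{v'}=\sum_\chi e_\chi\,p_{a_*,\chi}(X/a_*)\ne0,
 \qquad e_\chi\in\{0,\pm1,\pm2\}.
\]
\item Both orbits have density $\gg1/(a_*\log w)$. In each of them, the
integers that are not clean have upper relative density at most
$a_*\sum_{a\in A,\,a>w}1/a$.
\end{enumerate}
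\end{lemma}

\begin{proof}
The levels are unbounded, so they have arbitrarily large prime-power divisors
$\pi^\nu$. Let $a_*$ be the least $a$ occurring in a term whose level is
divisible by $\pi^\nu$. Then $a_*\ge\pi^\nu/T$. Now increase $\nu$ to the
largest $\pi$-adic valuation of the level of a term $(a_*,\chi)$, and call a
term \emph{high} if $\pi^\nu$ divides its level. Every high term has
$a\ge a_*$. The set $\XX_*$ of characters for which $(a_*,\chi)$ is a high term
is nonempty, and all their conductors have the same $\pi$-adic valuation
$e=\nu-\operatorname{ord}_\pi a_*$.

Distinct primitive characters induce linearly independent functions on the
units modulo $M$. Hence
\[
 H(u)=\sum_{\chi\in\XX_*}\chi(u)\,p_{a_*,\chi}(X/a_*)
\]
is nonzero at some unit $u_0$. Put $N=a_*u_0$, and let $M'$ be the part of $M$
coprime to $\pi$. We choose $N'$ as follows.

If $e=0$, take $N'\equiv N\pmod{M'}$ and $N'\equiv\pi^{\nu-1}\pmod{M/M'}$. Then
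$\gcd(N',M)=a_*/\pi$.

If $e\ge1$, every character in $\XX_*$ is nontrivial on the group $V$ of units
congruent to $1$ modulo $\pi^{e-1}M'$. Therefore $\sum_{u\in V}H(u_0u)=0$.
Choose $u_1\in V$ with $H(u_0u_1)\ne H(u_0)$, and take $N'=Nu_1$.

In both cases $N\equiv N'\pmod{\pi^{\nu-1}M'}$. This modulus is divisible by
the level of every term with $a\le a_*$ that is not high, which proves~(1).

Only terms with $a\mid a_*$ contribute at a clean integer. Each of them is
constant on $\CC$: if $a\mid N$, then $Nu\equiv N\pmod{aT}$ for all $u\in U$,
and otherwise $a$ divides no element of $\CC$. The same holds on $\CC'$. The
terms that are not high cancel in $D$. The high ones have $a=a_*$, and they
give $D=H(u_0)$ if $e=0$ and $D=H(u_0)-H(u_0u_1)$ if $e\ge1$. This proves~(2).

For~(3), consider $\CC$; the argument for $\CC'$ is identical. Put
$N_0=\gcd(N,M)$. Then $N_0\mid a_*$ and $w!\mid M/N_0$. By Mertens's theorem,
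the density of $\CC$ is at least
\[
 \frac{\varphi(M/N_0)}{TM}\gg\frac1{a_*\log w}.
\]
For $v\in\CC$, the integer $v/N_0$ has no prime factor up to $w$. If $a\mid v$
and $a\nmid a_*$, it follows that $a=a_1a_2$, where $a_1\mid N_0$ and $a_2>w$
is coprime to $M$. The multiples of $a_2$ have relative density
$1/a_2\le a_*/a$ in $\CC$. Summing over $a$, as~\eqref{eq:dominate} permits,
completes the proof.
\end{proof}

Call $v\in\CC$ and $v'\in\CC'$ \emph{matched} if $v\equiv Nu$ and
$v'\equiv N'u\pmod M$ for the same $u\in U$. By Lemma~\ref{lem:pair}(1), a
matched pair satisfies
\begin{equation}\label{eq:matched}
 G_{v+j}=G_{v'+j}\quad
 \text{unless $v+j$ or $v'+j$ has a divisor $a\ge a_*$ in $A$.}
\end{equation}
Suppose that we select at least two thirds of the elements of each orbit in
$(x,2x]$. If $x$ is large, then the selection contains a matched pair. Indeed,
every class modulo $M$ has $x/M+O(1)$ elements in $(x,2x]$, and the fibres of
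$u\mapsto Nu$ have equal size. So for more than half of the $u\in U$ the class
$Nu$ contains a selected element, and the same is true of $N'u$.

\begin{proposition}[Bounded weights]\label{prop:bounded}
Theorem~\ref{thm:main} holds in case \textup{(i)}.
\end{proposition}

\begin{proof}
Here $G_n=f(n)$. Let $\tau_z(n)$ count the divisors $a\ge z$ of $n$ in $A$, so
that $\|f(n)\|\ll\tau_1(n)$. We first show that, uniformly over all orbits,
\begin{equation}\label{eq:sqrtmean}
 \limsup_{x\to\infty}\ \E_x\sum_{0<|j|\le x}\frac{\tau_z(v+j)^{1/2}}{j^2}
 \ll\Bigl(\sum_{a\in A,\ a\ge z}\frac1a\Bigr)^{1/2}.
\end{equation}
Put $Y_a(v)=\sum_{0<|j|\le x}j^{-2}\one_{a\mid v+j}$. Splitting the range of
$j$ dyadically in Lemma~\ref{lem:orbit} gives
\[
 \limsup_{x\to\infty}\E_xY_a\ll\frac1{\varphi(a)},\qquad
 \E_xY_a\ll\frac Ma.
\]
We have $\varphi(n)/n\le\varphi(a)/a$ when $a\mid n$, and
$n/\varphi(n)\le\sum_{t\mid n}1/\varphi(t)$. By the Cauchy--Schwarz
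inequality, the square of the average in~\eqref{eq:sqrtmean} is therefore at
most
\[
 \Bigl(\sum_{a\in A,\ a\ge z}\frac{\varphi(a)}a\,\E_xY_a\Bigr)
 \Bigl(\sum_{t\ge1}\frac{\E_xY_t}{\varphi(t)}\Bigr).
\]
Both series are dominated, uniformly in $x$, by convergent ones. Since
$\sum_t\varphi(t)^{-2}<\infty$, we obtain~\eqref{eq:sqrtmean}.

The numbers $D$ of Lemma~\ref{lem:pair} are nonzero elements of $\OO$ with
$\|D\|$ bounded, so they belong to a fixed finite set. Choose $m\ge1$ such that
$\beta^{-m}|D|<1/(2Q)$ for all of them. Next choose $y\ge m$, $a_*$, $w$ and
$x$ in that order, each large in terms of its predecessors. In either orbit,
each of the following then holds for at least nine tenths of the
$v\in(x,2x]$:
\begin{itemize}
\item $\|f(v+j)\|\ll j^4$ for $0<|j|\le x$;
\item $\tau_{a_*}(v+j)=0$ for $0<|j|\le2y$;
\item $v$ is clean.
\end{itemize}
The first two follow from~\eqref{eq:sqrtmean} and Markov's inequality, with
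$z=1$ and $z=a_*$ respectively. The third is Lemma~\ref{lem:pair}(3).

Take a matched pair $v,v'$ with all three properties, and put
$\xi=R_{v-m}-R_{v'-m}$. By Lemma~\ref{lem:carries} and~\eqref{eq:matched},
\[
 \sigma(\xi)=\kappa_\sigma(m)\,\sigma(D)
 +O\Bigl(\sum_{|j|>2y}j^4e^{-2c|j|}\Bigr)+o(1)
\]
for every $\sigma$, where $o(1)$ refers to $x\to\infty$. The main term is
$\beta^{-m}D$ for $\sigma=\mathrm{id}$ and zero otherwise. For large $y$ and
$x$, the errors add up to less than $\beta^{-m}|D|$. Thus $\xi\ne0$ and
$\|\xi\|<1/Q$, although $Q\xi\in\OO$. This contradicts~\eqref{eq:liouville}.
\end{proof}

\section{Locking the divisor words}

Assume now that~(ii) holds. When $d\ge1$, the carries at a matched pair need
not be close, because they depend on the positions as well as on the words.
We compare polynomial graphs through the carries instead. Put
\[
 r=[K:\Q],\qquad s=\frac{d(d+1)}2,\qquad
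 \varepsilon=\frac c{24r(B+2d+1)^2},\qquad
 \delta=\frac\varepsilon{10B}.
\]
Let $a_*$ be a large element furnished by Lemma~\ref{lem:pair}, and set
\[
 w=\lceil e^{a_*}\rceil,\qquad
 y=\Bigl\lfloor\frac{\log a_*}{2\delta}\Bigr\rfloor,\qquad
 m=\Bigl\lceil\frac{cy}{2\log\beta}\Bigr\rceil.
\]
Since $\log\beta\ge4c$, we have
\begin{equation}\label{eq:parameters}
 1\le m\le y<a_*,\qquad \delta y<\log a_*\le3\delta y,\qquad
 \beta^{-m}\asymp e^{-cy/2}.
\end{equation}
With $a_*$ fixed, let $k\to\infty$ and put
\[
 L=2^ky,\qquad x=e^{3\varepsilon L}.
\]
The \emph{scales} are the numbers $\ell\in\{y,2y,4y,\ldots,L\}$. The word of
$n$ at scale $\ell$ is
\[
 W_\ell(n)=(G_{n+j})_{|j|\le\ell}.
\]
It determines the complex polynomials
\[
 S^\sigma_{n,\ell}(X)=\sum_{|j|\le\ell}\kappa_\sigma(j)\,(\sigma G_{n+j})(X+j).
\]
For a complex polynomial $S$, we write $|S|$ for the largest modulus of a
coefficient.

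Call an element $v\in(x,2x]$ of either orbit \emph{regular} if it is clean and
\[
 \Xi(v)=\sum_{\ell}\frac1\ell\sum_{a\in A,\ a>\ell}Z_{a,2\ell}(v)\log a
 \le\delta,
\]
where $\ell$ runs over the scales.

\begin{lemma}[Word complexity]\label{lem:words}
Let $a_*$, and then $k$, be sufficiently large. In either orbit, at least nine
tenths of the elements of $(x,2x]$ are regular, and the following hold.
\begin{enumerate}
\item For each scale $\ell$, the word $W_\ell(v-m)$ takes at most
$e^{\varepsilon\ell}$ values as $v$ runs over the regular elements.
\item If $v$ is regular, $\ell$ is a scale and $|j|\le2\ell$, then
$\|G_{v+j}\|\le e^{\varepsilon\ell}$.
\item If $v$ is regular and $0<|j|\le2y$, then $v+j$ has no divisor
$a\ge a_*$ in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $O(\log a)$ scales below $a$. Lemma~\ref{lem:orbit} and dominated
convergence therefore give
\[
 \limsup_{k\to\infty}\E_x\Xi
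 \ll\sum_{a\in A,\ a>y}\frac{(\log a)^2}{\varphi(a)}.
\]
Since $a_*\le\log w$, the upper relative density of the integers that are not
clean is at most $\sum_{a\in A,\,a>w}(\log a)/a$. Both tails tend to zero as
$a_*\to\infty$, so Markov's inequality gives the first assertion.

Let $v$ be regular and let $\ell$ be a scale. Record the triples
\[
 \bigl(j,\ a,\ (v+j)/a\bmod T\bigr)\qquad
 (0<|j|\le2\ell,\ \ a\in A,\ \ a>\ell,\ \ a\mid v+j).
\]
The sum of $\log a$ over the record is at most $\delta\ell$. By Rankin's trick,
the number of possible records is at most
\[
 e^{2\delta\ell}\prod_{a>\ell}(1+a^{-2})^{4\ell T}\le e^{2\delta\ell+4T}.
\]
The letter $G_v$ is fixed, by Lemma~\ref{lem:pair}(2). All the other letters of
$W_\ell(v-m)$ are determined by the record and by $v$ modulo
$T\prod_{a\in A,\,a\le\ell}a$. This modulus is $e^{o(\ell)}$, because
$\sum_{a\in A}(\log a)/a$ converges. This proves~(1).

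Every $a$ in the record is at most $e^{\delta\ell}$. Taking $\ell=y$ and
using~\eqref{eq:parameters} gives~(3). The divisors of $v$ itself in $A$ are at
most $a_*\le e^{3\delta\ell}$. Hence~\eqref{eq:size} gives
$\|G_{v+j}\|\le Be^{3(B+1)\delta\ell}\le e^{\varepsilon\ell}$ for all
$|j|\le2\ell$, which is~(2).
\end{proof}

\begin{proposition}[Locking and descent]\label{prop:descent}
Let $a_*$, and then $k$, be sufficiently large. In either orbit, the following
holds for all but $O(xe^{-2\varepsilon y})$ of the regular $v$. With $n=v-m$,
there is a polynomial $P_n\in K[X]$ that has a denominator at most
$Qe^{3s\varepsilon y}$ and satisfies
\[
 |\sigma P_n-S^\sigma_{n,y}|\le e^{-cy}\qquad\text{for every }\sigma.
\]
\end{proposition}

\begin{proof}
Start with the set of all $n=v-m$ with $v$ regular; it lies in $(x/2,2x]$. We
thin this set in stages $\ell=L,L/2,\ldots,y$. Put
$h_\ell=e^{3\varepsilon\ell}\le x$. At stage $\ell$, place two surviving
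integers in the same \emph{cell} if they have the same word $W_\ell$ and lie in
the same interval $[ih_\ell,(i+1)h_\ell)$ with $i\in\Z$. Discard every cell
with at most $d$ elements. By Lemma~\ref{lem:words}(1), this removes at most
\[
 d\,e^{\varepsilon\ell}(2x/h_\ell+1)\le3d\,xe^{-2\varepsilon\ell}
\]
integers. The total loss over all stages is $O(xe^{-2\varepsilon y})$.

If $n$ survives stage $L$, choose distinct elements $n_0=n,n_1,\ldots,n_d$ of
its cell. Let $P_n\in K[X]$ be the polynomial of degree at most $d$ with
$P_n(n_i)=R_{n_i}$ for all $i$. It will not be changed at later stages. In
particular,
\begin{equation}\label{eq:through}
 P_n(n)=R_n.
\end{equation}
The $n_i$ have the same word at scale $L$, so Lemma~\ref{lem:carries} gives
\[
 \bigl|\sigma(R_{n_i})-S^\sigma_{n,L}(n_i)\bigr|\ll x^{B+d+1}e^{-4cL}.
\]
The nodes are distinct integers of size $O(x)$. By Lagrange interpolation and
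the choice of $\varepsilon$,
\[
 |\sigma P_n-S^\sigma_{n,L}|\ll x^{B+2d+1}e^{-4cL}\le e^{-3cL}.
\]
For a scale $\ell<L$, Lemma~\ref{lem:words}(2) gives
\[
 |S^\sigma_{n,2\ell}-S^\sigma_{n,\ell}|
 \ll\ell^{d+1}e^{2\varepsilon\ell-4c\ell}\ll e^{-3c\ell}.
\]
Adding these estimates, and using that $y$ is large, we find that
\begin{equation}\label{eq:approx}
 |\sigma P_n-S^\sigma_{n,\ell}|\le e^{-c\ell}
 \qquad\text{for every scale $\ell$ and every $\sigma$.}
\end{equation}

We claim that if $n$ survives stage $\ell$, then $P_n$ has a denominator at most
\[
 q_\ell=Qh_\ell^s=Qe^{3s\varepsilon\ell}.
\]
Suppose that a polynomial of degree at most $d$ takes values in $Q^{-1}\OO$ at
$d+1$ distinct integers of an interval of length $h_\ell$. By Lagrange's
formula, $Q$ times their Vandermonde product is a denominator, and it is at
most $q_\ell$. This proves the claim for $\ell=L$.

Assume the claim for $2\ell$, and let $n,n'$ lie in the same cell at stage
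$\ell$. Then $P_n-P_{n'}$ has a denominator at most $q_{2\ell}^2$.
By~\eqref{eq:approx} and the inequality $24s\varepsilon\le c$,
\[
 \|P_n-P_{n'}\|\le2e^{-c\ell}<Q^{-2}e^{-12s\varepsilon\ell}=q_{2\ell}^{-2}.
\]
Hence $P_n=P_{n'}$, by~\eqref{eq:liouville}. All the elements of a cell thus
share one polynomial, and by~\eqref{eq:through} it takes a value in
$Q^{-1}\OO$ at each of them. A retained cell has at least $d+1$ elements, so
the claim holds for $\ell$. The claim and~\eqref{eq:approx} at $\ell=y$ give
the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:bounded}, only case~(ii) remains.
Lemma~\ref{lem:pair}(3) and~\eqref{eq:parameters} show that both orbits have
density
\[
 \gg a_*^{-2}\ge e^{-6\delta y}\ge e^{-\varepsilon y}.
\]
The exceptions in Proposition~\ref{prop:descent} therefore form a proportion
$O(e^{-\varepsilon y})$ of each orbit in $(x,2x]$. So for large $a_*$ and $k$
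there is a matched pair $v,v'$ of regular elements to which that proposition
applies. Put
\[
 \Delta=P_{v-m}-P_{v'-m}.
\]
This polynomial has a denominator at most
$Q^2e^{6s\varepsilon y}\le Q^2e^{cy/4}$.

By~\eqref{eq:matched} and Lemma~\ref{lem:words}(3), the words $W_y(v-m)$ and
$W_y(v'-m)$ agree except in position $m$. There they differ by the polynomial
$D\ne0$ of Lemma~\ref{lem:pair}(2). Consequently,
\begin{equation}\label{eq:final}
 \bigl|\sigma\Delta-\kappa_\sigma(m)\,(\sigma D)(X+m)\bigr|\le2e^{-cy}
 \qquad\text{for every }\sigma.
\end{equation}
We have $\|D\|\le2Ba_*^B\le e^{\varepsilon y}$, and $D$ has the denominator
$a_*^d\le e^{d\varepsilon y}$. Let $\lambda$ be its leading coefficient. The
norm of $a_*^d\lambda$ is a nonzero integer, so
\[
 |\lambda|\ge e^{-r(d+1)\varepsilon y}\ge e^{-cy/24}.
\]
Translation does not change the leading coefficient, and
$\kappa_{\mathrm{id}}(m)=\beta^{-m}\asymp e^{-cy/2}$. Thus~\eqref{eq:final}
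with $\sigma=\mathrm{id}$ shows that $\Delta\ne0$ for large $y$. On the other
hand, \eqref{eq:final} also gives
\[
 \|\Delta\|\ll y^de^{\varepsilon y-cy/2}\ll e^{-cy/3}.
\]
For large $a_*$ this is smaller than $Q^{-2}e^{-cy/4}$,
contradicting~\eqref{eq:liouville}. Hence $\eta\notin\Q(\beta)$.
\end{proof}

\section*{Disclosure}

This paper was written by an AI system. Its proofs have not been refereed or
formally verified.

\end{document}
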